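# Matrix elements of SU(2N_f) generators for baryons with N_c quarks in spin-flavor states of arbitrary symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the matrix elements of the SU(2N_f) generators in the SU(2) × SU(N_f) basis for every Young diagram, every number of colors N_c and every number of flavors N_f. The generators are represented exactly on a rigid rotor coupled to an intrinsic space, which depends only on the rows of the diagram below the first. One linear condition selects the physical wave functions, and their norm matrix is an explicit finite sum. Repeated multiplets are included. As applications we tabulate squared SU(6) isoscalar factors for the octet and the singlet of $[N_c-2,1,1]$, the large N_c form of the 20-plet, and reduce the mass operator $S^iT^aG^{ia}$ to a small matrix in every representation.

## I. Introduction

When the number of colors is large [1], baryons are classified by the spin-flavor group SU(2N_f) [2], and their observables are expanded in products of its generators [3]. To apply the expansion to a multiplet one needs the matrix elements of the generators between states of definite spin and flavor, as functions of N_c.

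For three flavors these have been found one representation at a time. Following the SU(4) work of Hecht and Pang [4], Matagne and Stancu treated $[N_c]$ [5] and then $[N_c-1,1]$ [6], and later completed their tables [7]. Ref. [8] is a review. The derivation in Ref. [6] removes one quark and leaves a symmetric state, which is impossible for any further diagram. Further diagrams can also contain the same spin-flavor multiplet several times. Both difficulties arise already for $[N_c-2,1,1]$, the last of the three symmetries available to real baryons. Tables exist for some small representations of SU(6) and SU(8) [9], but they do not give the dependence on N_c.

More is known for two flavors. Arbitrary SU(4) representations have been treated by projection [10,11]. Hecht [12] gave a rotor construction for SU(4), modelled on that of Rowe, Le Blanc and Repka for SU(3) ⊃ SO(3) [13]. This is the closest predecessor of our method. We know of no corresponding solution for N_f ≥ 3, and the purpose of this paper is to give one.

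The main result is Eq. (21). Its ingredients are the condition (6) on the wave functions, the generators (16), and the norm matrix (18), (20). It holds for all diagrams and involves no expansion in 1/N_c.

Several ideas are borrowed. The rotating hedgehog comes from the soliton picture and its quark model version [14], and the norm matrix from vector coherent state theory [13]. Projecting the generators onto extremal states is the idea behind extremal projectors and step algebras [15]. The multiplicities in our problem are Kronecker coefficients, to which the Borel–Weil theorem has been applied before [16]. For recent work on counting them see Ref. [17].

We write $N=N_c$ and $n=N_f$, and take $n\ge3$. The case $n=2$ is the nonstrange sector of $n=3$. Let $V$ be the irreducible representation $[f]=[f_1,\dots,f_{2n}]$ of U(2n) with $N$ boxes. Let $\Gamma(Y)$ be the one-body operator built from a one-quark matrix $Y$. With $e_{ab}$ the flavor matrix units, the generators are

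$$S^i=\Gamma(\sigma^i/2),\qquad T_{ab}=\Gamma(e_{ab}),\qquad G^i_{ab}=\Gamma(\sigma^ie_{ab}/2).\tag{1}$$

They satisfy $[T_{ab},G^i_{cd}]=\delta_{bc}G^i_{ad}-\delta_{ad}G^i_{cb}$. For a general flavor matrix $A$ we write $T(A)$ and $G^i(A)$.

The indices $\alpha,\beta,\gamma$ run over the flavors 1, 2, and $s,s'$ run over $3,\dots,n$. Repeated indices are summed. The isospin matrices $t^l$ act on the first two flavors and vanish on the others.

Section II constructs the wave functions, and Sec. III defines the isoscalar factors. Section IV derives the general formula and gives tables. Section V treats the mass operator, and Sec. VI contains the conclusions.

## II. The wave function

### A. Intrinsic states

The hedgehog state $h=(u{\downarrow}-d{\uparrow})/\sqrt2$ is annihilated by the grand spin $\kappa^j=\sigma^j/2+t^j$. A state of $V$ has at most $f_1$ quarks in $h$. Let $W$ be the subspace with exactly $f_1$, and let $\Pi$ be the orthogonal projector on it. The space $W$ carries the irreducible representation $[f_2,\dots,f_{2n}]$ of the group U(2n−1) acting on the states orthogonal to $h$.

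If $\langle h|Y=c\langle h|$, then $\Gamma(Y)$ cannot add a quark to $h$. Hence

$$\Pi\,\Gamma(Y)=Y_W\,\Pi ,\tag{2}$$

where $Y_W$ is $cf_1$ plus the U(2n−1) generator given by the block of $Y$ orthogonal to $h$. In the same way $\Pi q=q_W\Pi$ for $q$ in the group $Q\subset{\rm GL}(2n)$ defined by $\langle h|q\propto\langle h|$.

We need three kinds of intrinsic operators:

$$K^j=(\kappa^j)_W,\qquad F_{s\alpha}=(e_{s\alpha})_W,\qquad M^j(A)=(\kappa^jA)_W,\tag{3}$$

and we put $M^j_{ab}=M^j(e_{ab})$. All have $c=0$. They are therefore independent of $f_1$, and their matrices are given by the Gelfand–Tsetlin formulas [18].

Let $\mathcal H$ be the space of finite sums of $W$-valued Wigner functions on the spin group, with $2S\equiv N \pmod 2$ and the $L^2$ scalar product. The wave function of $v\in V$ is

$$(Uv)(u)=\Pi\,u^{-1}v,\qquad u\in{\rm SU}(2).\tag{4}$$

Functions in $\mathcal H$ continue analytically to SL(2,ℂ).

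Let $P\subset{\rm GL}(n)$ be the group of flavor matrices $b$ with $b_{\alpha s}=0$. Write the upper $2\times2$ block of $b$ as a multiple of a matrix $w$ of determinant 1. Then $w\otimes b\in Q$, and $P$ acts on $\mathcal H$ by

$$(b\psi)(u)=(w\otimes b)_W\,\psi(uw).\tag{5}$$

The sign of $w$ drops out. By Eq. (2), $U$ commutes with $P$.

In infinitesimal form, $T_{s\alpha}$ acts as $F_{s\alpha}$ and $T_{ss'}$ acts as $(e_{ss'})_W$. Isospin acts as $\mathbf I=\mathbf K+\mathbf R$, where $\mathbf R$ generates right translations of $u$ and $\mathbf R^2=\mathbf S^2$.

The subgroup $L={\rm U}(2)\times{\rm U}(n-2)$ acts unitarily. We label its multiplets by their highest weights $\mu=(\mu_1,\mu_2;\mu_3,\dots,\mu_n)$ and denote the corresponding projectors by $P_\mu$. With $m=\mu_3+\dots+\mu_n$ one has $\mu_{1,2}=(N-m)/2\pm I$.

### B. The physical wave functions

A *top state* is a state of $V$ annihilated by all $T_{\alpha s}$. In a flavor multiplet with Young diagram $\lambda$, the top states form one $L$ multiplet, whose label is $\lambda$. For three flavors this is the isomultiplet of largest hypercharge. We denote the orthogonal projector on all top states by $\mathcal P$.

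For a diagram $\lambda$ with $N$ boxes, let $\mathcal M_{S\lambda}\subset\mathcal H$ consist of the functions of spin $S$, with $S_3=S$, that are highest weight vectors of $L$ with weight $\lambda$. An orthonormal basis is obtained by coupling $\mathbf R$ and $\mathbf K$ to $I=(\lambda_1-\lambda_2)/2$. It has one element for each SU(2)$_K$ × U(n−2) multiplet in $W$ with diagram $(\lambda_3,\dots,\lambda_n)$ and $|S-I|\le K\le S+I$.

We now prove the following.

*The map $U$ is one-to-one on top states. A function $\psi\in\mathcal M_{S\lambda}$ is the wave function of a top state if and only if*

$$(F_{32})^{\lambda_2-\lambda_3+1}\,\psi=0 .\tag{6}$$

For $x\in{\rm GL}(2n)$, read the row vector $\langle h|x$ as a $2\times n$ matrix, and let $\mathcal O$ be the set of $x$ for which it has rank 2. The flavor group is transitive on such matrices. So every $x\in\mathcal O$ can be written as $q\,(1\otimes g)$ with $q\in Q$ and $g\in{\rm GL}(n)$. The complement of $\mathcal O$ has complex codimension $n-1\ge2$.

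Suppose that $v$ is a top state with $Uv=0$. Then $\Pi bv=0$ for $b\in P$. The state $v$ is fixed by the group generated by the $T_{\alpha s}$, and the product of $P$ with this group is dense in GL(n). Thus $\Pi gv=0$ for all $g$. It follows that $\Pi xv=0$ on $\mathcal O$, and hence for all $x$. Since $V$ is irreducible, $v=0$.

Next we use the presentation of the flavor representation $V_\lambda$ [19]. As a module over the lowering operators, it is generated by its highest weight vector $r_0$, subject only to

$$(T_{a+1,a})^{\lambda_a-\lambda_{a+1}+1}r_0=0,\qquad a=1,\dots,n-1 .$$

The relation with $a=2$ shows that (6) is necessary.

Conversely, let $\psi$ satisfy (6). It satisfies the relations with $a\ne2$ because it is a highest weight vector of $L$. So there is a map $\varphi:V_\lambda\to\mathcal H$ with $\varphi(r_0)=\psi$ that preserves weights and commutes with the lowering operators. In a finite-dimensional representation of $L$, a lowest weight vector of weight zero is invariant. Applied to $\varphi$, this shows that $\varphi$ commutes with $L$, and hence with $P$.

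For $r\in V_\lambda$ define a function on $\mathcal O$ by

$$\Phi_r\big(q\,(1\otimes g)\big)=q_W\,[\varphi(gr)](1).$$

If $1\otimes b\in Q$, then $b\in P$ has a scalar upper block, and Eq. (5) gives $(b\psi')(1)=(1\otimes b)_W\psi'(1)$ for every $\psi'$. Hence $\Phi_r$ is well defined and holomorphic. By Hartogs' theorem it extends across the complement of $\mathcal O$.

The Borel–Weil theorem [20] states that each holomorphic function ${\rm GL}(2n)\to W$ with $\Phi(qx)=q_W\Phi(x)$ equals $\Pi xv$ for a unique $v\in V$. We thus obtain states $v_r$, and uniqueness gives $v_{gr}=gv_r$. In particular $v_{r_0}$ is a top state.

The maps $r\mapsto Uv_r$ and $r\mapsto\varphi(r)$ both commute with $P$ and agree at $u=1$. By Eq. (5) they agree at all $u$. Therefore $Uv_{r_0}=\psi$, which completes the proof.

The left side of (6) has $\lambda_2+1$ quarks of the third flavor, while a state of $W$ has only $N-f_1$ quarks outside $h$. So the condition is automatic when $\lambda_2\ge N-f_1$.

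## III. Matrix elements of the generators: the generalized Wigner–Eckart theorem

The matrices of $S^i$ and $T_{ab}$ are standard, so only $G$ has to be found. Let $A$ run over traceless flavor matrices, orthonormal for ${\rm tr}\,A^\dagger A'$. As in Refs. [4,6], the isoscalar factors $\mathcal I_\rho$ are defined by

$$\langle\nu'\lambda'\omega';S'S_3'|G^i(A)|\nu\lambda\omega;SS_3\rangle=\sqrt{C_f}\,(SS_3,1i|S'S_3')\sum_\rho(\lambda\omega,A|\lambda'\omega')_\rho\;\mathcal I_\rho(\nu'\lambda'S';\nu\lambda S).\tag{7}$$

Here $i$ is a spherical index, $\omega$ labels the flavor states, and $\nu$ distinguishes repeated multiplets. The Casimir eigenvalue is

$$C_f=\tfrac12\sum_kf_k(f_k+2n+1-2k)-\frac{N^2}{4n}.$$

The elements between flavor highest weight states determine all the $\mathcal I_\rho$. Indeed, suppose that they vanish for every component of a tensor operator. Commuting lowering operators to the left shows that the ket can be arbitrary. Commuting raising operators to the right then does the same for the bra. Thus it suffices to know $\mathcal PG\mathcal P$.

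For the tables we need the explicit conversion at $n=3$. We label a multiplet by $(m,I,S)$, where $m=\lambda_3$ and $I$ is the isospin of its top states. Its SU(3) labels are $p=2I$ and $q=(N-3m)/2-I$. We put $g_{pq}=p^2+q^2+pq+3p+3q$.

Fix a multiplet $B_0$ that occurs once, with labels $\lambda,p,q,S$. Define $y(B)=C_f|\mathcal I(B_0;B)|^2$, summed over the copies of $B$. For a normalized top state $v$ of $B_0$ let

$$\Sigma(B)=\sum_{i,A}\|P_B\,\mathcal P\,G^i(A)v\|^2 ,$$

where $P_B$ projects on the copies of $B$. The SU(3) isoscalar factors in Table 4 of Ref. [21] give

$$\frac{y}{\Sigma}=\begin{cases}1,&\Delta m=1,\\[2pt] \dfrac{p+q+3}{p+q+2},&\Delta m=0,\ \Delta I=1,\\[8pt] \dfrac{(q+2)(p+q+4)}{(q+1)(p+q+2)},&\Delta m=-1,\ \Delta I=\frac12 .\end{cases}\tag{8}$$

Suppose now that $B$ has the same flavor as $B_0$. Write the element of $G^i_{aa}$ (no sum) between flavor highest weight states as $x_a$ times a spin tensor. Normalize this tensor so that its square, summed over $i$ and the final spin projection, is 1. The same table gives

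$$y_{1}=\frac{3}{2g_{pq}}\Big|\sum_a\big(\lambda_a+4-2a-\tfrac N3\big)x_a\Big|^2,$$

$$y_{2}=\frac{(p+2)(q+2)(p+q+3)}{2g_{pq}\,pq\,(p+q+1)}\,\big|p(x_2-x_3)-q(x_1-x_2)\big|^2\tag{9}$$

for $\rho=1,2$. The second coupling is absent if $pq=0$.

Finally, the SU(6) Casimir operator imposes the sum rule

$$\sum_{B,\rho}y=C_f-\tfrac13S(S+1)-\tfrac16g_{pq}.\tag{10}$$

We use it only as a check.

## IV. SU(2N_f) isoscalar factors

### A. The general procedure

The starting point is the one-quark identity $\sigma^jA/2=\kappa^jA-t^jA$. Equation (2) applies to the first term, and the second is a flavor matrix. Define $D^{ij}(u)$ by $u^{-1}\sigma^iu=D^{ij}\sigma^j$. Then, for every $v\in V$,

$$U\,G^i(A)\,v=D^{ij}\big[M^j(A)\,Uv-U\,T(t^jA)\,v\big].\tag{11}$$

With a suitable choice of rotor phases, the spherical components of $D$ have the matrix elements

$$\langle S'S_3'R_3'|D^{ij}|SS_3R_3\rangle=-\sqrt{\frac{2S+1}{2S'+1}}\,(SS_3,1i|S'S_3')(SR_3,1j|S'R_3').$$

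Now let $v$ be a top state. Then $T(t^je_{\alpha s})v=0$. Also $t^je_{sb}=0$. Hence $UG^i_{ab}v=X^i_{ab}Uv$, where

$$X^i_{\alpha\beta}=D^{ij}\big[M^j_{\alpha\beta}-(t^j)_{\gamma\alpha}T_{\gamma\beta}\big],\qquad X^i_{ab}=D^{ij}M^j_{ab}\ \ \text{otherwise}.\tag{12}$$

In general $Gv$ is not a top state, and its other components must be removed. The flavor Casimir operator $C=\frac12T_{ab}T_{ba}$ splits as

$$C=\Lambda+\Omega,\qquad\Omega=T_{s\alpha}T_{\alpha s},\qquad\Lambda=\sum_\mu\Lambda_\mu P_\mu,\qquad\Lambda_\mu=\tfrac12\sum_a\mu_a(\mu_a+n+1-2a).\tag{13}$$

The operator $\Omega$ is nonnegative, and its kernel consists of the top states. Thus $1-\mathcal P=\Omega^{-1}\Omega$, where the inverse is defined to be zero on the kernel.

For an operator $O$ on $V$ or on $\mathcal H$ put

$$\widetilde O=O^{\sim}=\sum_{\Lambda_\mu\ne\Lambda_{\mu'}}\frac{P_{\mu'}\,O\,P_\mu}{\Lambda_\mu-\Lambda_{\mu'}} .\tag{14}$$

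If $O$ commutes with $C$ and $v'$ is a top state, then $C=\Lambda_\mu$ on $P_{\mu'}OP_\mu v'$. Therefore $\Omega^{-1}Ov'=\widetilde Ov'$.

On a top state the commutation relations give

$$\begin{aligned}\Omega\,G^i_{\alpha s}v&=0,&\Omega\,G^i_{\alpha\beta}v&=-T_{s\beta}G^i_{\alpha s}v,\\ \Omega\,G^i_{ss'}v&=T_{s\alpha}G^i_{\alpha s'}v,\qquad&\Omega\,G^i_{s\alpha}v&=\big(T_{s\beta}G^i_{\beta\alpha}-T_{s'\alpha}G^i_{ss'}\big)v .\end{aligned}\tag{15}$$

The first equation says that $G^i_{\alpha s}v$ is a top state. The next two then give

$$G^i_{\alpha\beta}v=\mathcal PG^i_{\alpha\beta}v-\widetilde T_{s\beta}G^i_{\alpha s}v,\qquad G^i_{ss'}v=\mathcal PG^i_{ss'}v+\widetilde T_{s\alpha}G^i_{\alpha s'}v .$$

Insert these in the last equation of (15). Every term is now an operator commuting with $C$ applied to a top state, so $\Omega^{-1}$ can again be replaced by a tilde.

Finally apply $U$, which commutes with $P_\mu$ and turns $T_{s\alpha}$ into $F_{s\alpha}$. We find $U\mathcal PG^i_{ab}v=Z^i_{ab}Uv$, with

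$$\boxed{\begin{aligned}Z^i_{\alpha s}&=X^i_{\alpha s},\\ Z^i_{\alpha\beta}&=X^i_{\alpha\beta}+\widetilde F_{s\beta}Z^i_{\alpha s},\\ Z^i_{ss'}&=X^i_{ss'}-\widetilde F_{s\alpha}Z^i_{\alpha s'},\\ Z^i_{s\alpha}&=X^i_{s\alpha}-\widetilde F_{s\beta}Z^i_{\beta\alpha}+\widetilde F_{s'\alpha}Z^i_{ss'}+\big(F_{s\beta}\widetilde F_{s'\alpha}+F_{s'\alpha}\widetilde F_{s\beta}\big)^{\sim}Z^i_{\beta s'} .\end{aligned}}\tag{16}$$

The number of terms is the same for all diagrams and all $n$. The number of colors enters only through $T_{\alpha\alpha}=N-m$ and through the denominators in (14), which are linear in $N$.

### B. The norm matrix

The map $U$ does not preserve norms, so we also need $\mathcal K=U\mathcal PU^\dagger$. We first compute $\mathcal K_0=UU^\dagger$. By Eq. (4),

$$(\mathcal K_0\psi)(u)=\int dw\;\Pi w\Pi\;\psi(uw).$$

Let $\pi_r=\sigma^rh$, and let $\hat n$ count the quarks in $\pi_3$. A spin rotation about the third axis mixes $h$ only with $\pi_3$. For the SU(2) group acting on this pair, an eigenstate of $\hat n$ in $W$ is a highest weight vector of spin $(f_1-\hat n)/2$. Therefore

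$$\Pi e^{-i\theta S^3}\Pi=\big(\cos\tfrac\theta2\big)^{f_1-\hat n}\,e^{-i\theta\hat s},\qquad\hat s=\Pi S^3\Pi .$$

The integral over the rotation angle follows from the binomial theorem:

$$J(k,x)=\int_0^{4\pi}\frac{d\theta}{2\pi}\sin^2\tfrac\theta2\,\cos^k\tfrac\theta2\;e^{-i\theta x}=\frac{k!\,(k+2-4x^2)}{2^{k+1}\,(\frac k2+1+x)!\,(\frac k2+1-x)!}.\tag{17}$$

In our case $k/2+x$ is an integer, and $J=0$ for $|x|>k/2+1$. The integral over the axis is an average over rotations generated by $\mathbf K+\mathbf R=\mathbf I$. Hence, with $\tau$ standing for all other labels,

$$\langle\tau'I|\mathcal K_0|\tau I\rangle=\frac1{2I+1}\sum_{I_3}\langle\tau'II_3|\,J(f_1-\hat n,\ \hat s+R^3)\,|\tau II_3\rangle .\tag{18}$$

Next we insert $\mathcal P$. Fix a flavor diagram $\lambda$ with $m$ boxes below the second row. For operators $O$ commuting with $L$ define

$$\mathcal T(O)=T_{s\alpha}\,(\Lambda-\Lambda_\lambda)^{-1}O\,T_{\alpha s},\qquad\mathcal E(O)=P_\lambda\sum_{d=0}^m(-\mathcal T)^d(O).$$

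In $\mathcal E$ the inverse acts only on labels $\mu=\lambda+\delta$ obtained by moving at least one box into the first two rows. For these,

$$\Lambda_\mu-\Lambda_\lambda=\sum_a\delta_a(\lambda_a-a)+\tfrac12\sum_a\delta_a^2>0,$$

because $\lambda_a-a$ is strictly decreasing. So no denominator vanishes.

Inside $\mathcal E$ we may replace $\Omega$ by $\mathcal T(\Lambda-\Lambda_\lambda)$. Also $P_\lambda\mathcal T^{m+1}=0$, since each $T_{\alpha s}$ lowers $m$ by one. The sum therefore telescopes:

$$(C-\Lambda_\lambda)\,\mathcal E(1)=\mathcal E\big((1+\mathcal T)(\Lambda-\Lambda_\lambda)\big)=P_\lambda(\Lambda-\Lambda_\lambda)=0 .\tag{19}$$

Thus $\Omega=0$ on the range of $\mathcal E(1)$. This operator is Hermitian and equals the identity on the top states of label $\lambda$. It follows that $\mathcal E(1)=P_\lambda\mathcal P$. Multiplying by $U$ and $U^\dagger$ gives

$$\boxed{\;P_\lambda\mathcal K=P_\lambda\sum_{d=0}^m(-\mathcal F)^d(\mathcal K_0),\qquad\mathcal F(O)=F_{s\alpha}\,(\Lambda-\Lambda_\lambda)^{-1}O\,F_{s\alpha}^\dagger .\;}\tag{20}$$

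By Sec. II B, $\mathcal K$ is positive definite on the physical wave functions, and $\mathcal K^{-1/2}U$ maps the top states unitarily onto them. Choose an orthonormal basis $\psi_\nu$ of the solutions of (6) in each $\mathcal M_{S\lambda}$, and complete it to spin and $L$ multiplets. The top states with wave functions $\mathcal K^{1/2}\psi_\nu$ are then orthonormal and complete. Between them,

$$\boxed{\;\langle\nu'\lambda'S'|\,G^i_{ab}\,|\nu\lambda S\rangle=\big\langle\psi_{\nu'}\big|\,\mathcal K^{-1/2}\,Z^i_{ab}\,\mathcal K^{1/2}\,\big|\psi_\nu\big\rangle ,\;}\tag{21}$$

where projection labels are suppressed. Together with Eq. (7), this gives all isoscalar factors of the generators for every $[f]$, $N_c$ and $N_f$.

### C. Results

We now take $n=3$. Up to a constant,

$$\Lambda=I(I+1)+\tfrac34m^2-\tfrac12m(N+3).$$

On the first two flavors $t^jt^l=\frac14\delta^{jl}+\frac i2\varepsilon^{jlk}t^k$, and $D^{ij}$ is an isovector in its second index. The isovector part of (12) therefore becomes

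$$X^i(t^l)=D^{ij}M^j(t^l)-\tfrac14(N-m+2)D^{il}+\tfrac14[\mathbf I^2,D^{il}] .\tag{22}$$

On one quark in the triplet $\pi_r$ one has $M^j(t^l)=\frac12(\delta^{jl}-|l\rangle\langle j|)$. An antisymmetric pair of such quarks is again a vector, and on it $M^j(t^l)=\frac12(\delta^{jl}+|j\rangle\langle l|)$.

The quantity $\Sigma(B)$ is the eigenvalue of $\sum Z^i(A^\dagger)P_BZ^i(A)$ on $B_0$, so it can be computed without $\mathcal K$. We take $N$ odd and $N\ge5$. For $N=3$ one keeps only the rows of the tables whose multiplets exist.

**The octet.** Let $B_0={}^2 8=(0,\frac12,\frac12)$, in either $[N-1,1]$ or $[N-2,1,1]$. In both cases $K=1$. The wave function is the tensor $\sigma_r/\sqrt3$, whose rows, columns and vector index refer to $\mathbf R$, $\mathbf I$ and $\mathbf K$.

Multiplication by $D^{ij}$ appends a vector index $j$ to the rotor. The resulting states with $(I,S)=(\frac12,\frac12)$, $(\frac12,\frac32)$ and $(\frac32,\frac12)$ are

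$$\tfrac13\sigma_j\sigma_r,\qquad\tfrac1{\sqrt2}\big(\delta_{jr}-\tfrac13\sigma_j\sigma_r\big),\qquad\tfrac1{\sqrt3}\sigma_j\zeta_r\quad(\sigma\cdot\zeta=0).$$

Contracting with these tensors gives the ratio of $D^{ij}|j\rangle\langle l|$ to $D^{il}$. It is $-3$ for $B_0\to B_0$. It is $\frac32$ for $B_0\to(0,\frac12,\frac32)$ and for $(0,\frac32,\frac12)\to B_0$. It vanishes for the other transitions to or from $B_0$. For $|l\rangle\langle j|$ the arrows are reversed.

Between nonstrange states $Z=X$. Equation (22) thus gives $Z^i(t^l)=-\frac14(N+c)D^{il}$ for $B_0\to B$, and the same with $c'$ for $B\to B_0$. The values are listed below, together with the summed square $d$ of the elements of $D^{il}$.

| $(I,S)$ of $B$ | $(\frac12,\frac12)$ | $(\frac12,\frac32)$ | $(\frac32,\frac12)$ | $(\frac32,\frac32)$ |
|---|---|---|---|---|
| $d$ | 1/9 | 8/9 | 8/9 | 10/9 |
| $c,c'$ for $[N-1,1]$ | −6, −6 | 0, 3 | 0, 3 | −3, 3 |
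| $c,c'$ for $[N-2,1,1]$ | 6, 6 | −3, 0 | −3, 0 | −3, 3 |

The isovector part of $\Sigma$ is $d(N+c)(N+c')/8$. Within $B_0$ one has $G^i(t^l)=g_AS^iI^l$ with $g_A=-(N+c)/9$, so that $(x_1,x_2,x_3)=\frac{\sqrt3}4(1+g_A,\,1-g_A,\,0)$. For $B=(0,\frac12,\frac32)$ one has $x_1=-x_2$, $x_3=0$ and $x_1^2=\Sigma/6$.

For $B=(1,I,S)$ it is shortest to use $\mathcal P=1-\Omega^{-1}\Omega$ directly. On a nonstrange state,

$$G^i_{\alpha3}G^j_{3\beta}v=\Gamma(\sigma^i\sigma^je_{\alpha\beta}/4)\,v,\qquad T_{\beta3}G^i_{3\alpha}v=G^i_{\beta\alpha}v .$$

The first identity gives the full squared norm of $G^i_{3\alpha}v$ in each channel. The second gives the part removed by $\mathcal P$. Put $a_S=-1,\frac12$ for $S=\frac12,\frac32$, and $a_I=-\frac34,\frac14$ for $I=0,1$. Then

$$\begin{aligned}\Sigma(1,I,S)={}&\frac{(2I+1)(2S+1)}{16}\Big[\frac N2-a_S-2a_I+4g_Aa_Sa_I\Big]\\&-\frac{2I+1}{N+3-4I}\Big[\frac{x_1+x_2}2-2a_I(x_1-x_2)\Big]^2-\delta_{I1}\frac{2\,\Sigma(0,\frac32,S)}{N+5},\end{aligned}\tag{23}$$

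where the $x_a$ are those of $(0,\frac12,S)$. Equations (8) and (9) now give Table I.

**Table I.** Values of $y=C_f|\mathcal I|^2$ for the $^28$ multiplet. In the two columns $C_f$ is $N(5N+18)/12$ and $N(5N+6)/12$.

| $B=(m,I,S)$ | $\rho$ | $[N-1,1]$ | $[N-2,1,1]$ |
|---|---|---|---|
| $(0,\frac12,\frac12)$ | 1 | $\frac{18}{(N+3)^2}$ | $0$ |
| | 2 | $\frac{(N-3)^4(N+7)}{72(N-1)(N+3)^2}$ | $\frac{(N+3)^2(N+7)}{72(N-1)}$ |
| $(0,\frac12,\frac32)$ | 1 | $\frac{N}{N+3}$ | $\frac{N(N-3)}{(N+3)^2}$ |
| | 2 | $\frac{N^3(N+7)}{9(N-1)(N+3)}$ | $\frac{N^3(N-3)(N+7)}{9(N-1)(N+3)^2}$ |
| $(0,\frac32,\frac12)$ | | $\frac{N(N+3)(N+7)}{9(N+5)}$ | $\frac{N(N-3)(N+7)}{9(N+5)}$ |
| $(0,\frac32,\frac32)$ | | $\frac{5(N^2-9)(N+7)}{36(N+5)}$ | $\frac{5(N^2-9)(N+7)}{36(N+5)}$ |
| $(1,0,\frac12)$ | | $\frac N{N+3}$ | $0$ |
| $(1,0,\frac32)$ | | absent | $\frac{3(N+1)}{2(N+3)}$ |
| $(1,1,\frac12)$ | | $\frac{N(N-3)}{3(N-1)(N+5)}$ | $\frac{2(N-3)(3N+5)}{3(N-1)(N+5)}$ |
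| $(1,1,\frac32)$ | | $\frac{2N(N-3)}{3(N-1)(N+5)}$ | $\frac{(N-3)(3N-5)}{6(N-1)(N+5)}$ |
| Sum | | $\frac{3N^2+10N-5}8$ | $\frac{(3N+5)(N-1)}8$ |

Both sums agree with Eq. (10). The column $[N-1,1]$ reproduces the squares of all six isoscalar factors of $G$ in Table I of Ref. [6] at $S=\frac12$.

**The singlet.** Let $B_0={}^4 1=(1,0,\frac32)$ in $[N-2,1,1]$. The states of $W$ with $m=0,1,2$ are a vector $\psi_l$, a vector-spinor $\xi_r$ and a scalar. The multiplet $B_0$ has $K=\frac32$, which means $\sigma\cdot\xi=0$.

Label the doublet $e_{3\alpha}$ by a spinor $\eta$, so that $e(\eta)$ sends $\pi_r$ to a strange quark with spinor $\sigma_r\eta/\sqrt2$. Then $e(\eta)t^l=-\frac12e(\sigma_l\eta)$, and Eq. (3) gives

$$\begin{aligned}(F(\eta)\psi)_r&=\tfrac1{\sqrt2}\varepsilon_{lrk}\psi_l\,\sigma_k\eta,&F(\eta)\xi&=-\tfrac1{\sqrt2}\,\eta\wedge(\sigma\cdot\xi),\\ \big(M^j(e(\eta)^\dagger)\xi\big)_l&=\tfrac i{\sqrt2}\eta^\dagger(\delta_{lj}\,\sigma\cdot\xi-\sigma_l\xi_j),\quad&M^j(e(\eta))\xi&=\tfrac1{2\sqrt2}\,\eta\wedge(\sigma_r\sigma_j\xi_r).\end{aligned}\tag{24}$$

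The contractions needed in the second and third lines of (16) are

$$\begin{aligned}\big((t^l)_{\alpha\beta}F_{3\beta}M^j_{\alpha3}\,\xi\big)_r&=\tfrac12\delta_{rl}\,\xi_j-\tfrac i4\varepsilon_{jrk}\sigma_k\sigma_l\,\sigma\cdot\xi,\\ \big(F_{3\alpha}M^j_{\alpha3}\,\xi\big)_r&=\sigma_r\xi_j+\tfrac i2\varepsilon_{jrk}\sigma_k\,\sigma\cdot\xi .\end{aligned}\tag{25}$$

Since $B_0$ has $I=0$, the final spin $S$ is obtained by coupling the index $j$ to $\xi$. Let $z$ and $z'$ be the coefficients of $Z$ for $B_0\to B$ and $B\to B_0$ in bases of unit tensors. For $S=\frac12$ the tensors with two vector indices are $(\delta_{rj}-\frac13\sigma_r\sigma_j)/\sqrt2$ for $K=\frac32$ and $\frac13\sigma_r\sigma_j$ for $K=\frac12$.

For the doublets, $\Sigma=\frac14(2S+1)\sum_Kzz'$. For the matrices $t^l$ there is an extra factor 2. In the row $(1,0,\frac12)$ the coefficients refer to $e_{33}$, and $x_1=x_2=-x_3/2$ with $x_3^2=zz'/2$.

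As an example, Eqs. (22) and (25) give, for a return from $I=1$ and $K=\frac32$,

$$z'=-\frac{N+1}4-\frac{N+1}{2(N+3)}\,\chi .$$

Here $\chi=1,-\frac23,\frac13$ for $S=\frac52,\frac32,\frac12$ is the mean value of the exchange of the two vector indices.

The transition to $m=2$ uses every term of (16):

$$z=1-\frac3{N+3}-\frac{3(N-3)}{N^2-1}-\frac{12}{(N-1)(N+3)}=\frac{N-5}{N+1}.$$

The four terms come from $X$, from intermediate isospin 0, from intermediate isospin 1, and from the double denominator. The result vanishes at $N=5$, where that multiplet does not exist.

**Table II.** Coefficients and values of $y$ for the $^41$ multiplet of $[N-2,1,1]$. The value of $y$ is zero for $B=(0,\frac12,\frac32)$ and for $B=B_0$.

| $B$ | $K$ | $z$ | $z'$ | $y$ |
|---|---|---|---|---|
| $(0,\frac12,\frac12)$ | 1 | $-i\sqrt3$ | $i\sqrt3\,\frac{N+1}{N+3}$ | $\frac{3(N+1)(N+5)}{2(N-1)(N+3)}$ |
| $(1,0,\frac12)$ | $\frac12$ | $\sqrt{\frac23}\,\frac{N-3}{N+3}$ | $\sqrt{\frac23}\,\frac N{N+3}$ | $\frac N{2(N+3)}$ |
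| $(1,1,\frac12)$ | $\frac32$ | $-\frac{N^2-9}{4(N-1)}$ | $-\frac{(N+1)(3N+11)}{12(N+3)}$ | $\frac{(N-3)(3N^3+23N^2+69N+121)}{48(N^2-1)}$ |
| | $\frac12$ | $-\frac{N-3}{\sqrt2\,(N-1)}$ | $-\frac{\sqrt2\,(2N+11)}{6(N+3)}$ | (included above) |
| $(1,1,\frac32)$ | $\frac32$ | $-\frac{N-3}4$ | $-\frac{(N+1)(3N+5)}{12(N+3)}$ | $\frac{(N-3)(3N+5)}{24}$ |
| $(1,1,\frac52)$ | $\frac32$ | $-\frac{N-3}4$ | $-\frac{(N+1)(N+5)}{4(N+3)}$ | $\frac{3(N-3)(N+5)}{16}$ |
| $(2,\frac12,\frac12)$ | 0 | $\frac{N-5}{N+1}$ | $1$ | $\frac{N-5}{2(N+1)}$ |

The last column adds up to $(3N+7)(N-1)/8$, as Eq. (10) requires.

The norm matrix gives a separate check. With $J_0=J(N-2,\frac12)$, Eqs. (18) and (20) yield

$$\mathcal K(^28)=\frac{N}{N-2}\,J_0,\qquad\mathcal K(^41)=\frac{N(N+1)}{(N-2)(N+3)}\,J_0 .$$

Hermiticity of (21) requires $\mathcal K(^41)/\mathcal K(^28)=z'/z^*$ in the first row of Table II. Both sides equal $(N+1)/(N+3)$.

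## V. The mass operator

In the mass formula of Ref. [6] the generator $G$ enters through two operators, $O_5=\frac3NL^iT^aG^{ia}$ and $O_6=\frac3{N^2}S^iT^aG^{ia}$. Here $L^i$ is the orbital angular momentum, and an upper index $a$ is an adjoint index. Both are determined by the flavor scalar

$$\mathcal V^i=G^i_{ba}T_{ab}=2\,T^aG^{ia}+\frac Nn\,S^i .$$

This operator preserves the top states, so no projection is needed. Apply Eq. (11) to $T_{ab}v$. On a top state $T_{\alpha s}v=0$, and the traceless part of $T_{\gamma a}T_{a\beta}$ equals that of $(N-m+n-1)T_{\gamma\beta}$. Using also $D^{ij}S^i=-R^j$, we find that on wave functions

$$\mathcal V^i=D^{ij}O^j,\qquad S^i\mathcal V^i=-R^jO^j,$$

$$O^j=M^j_{\beta\alpha}T_{\alpha\beta}+M^j_{s's}T_{ss'}+M^j_{\alpha s}F_{s\alpha}-(N-m+n-1)\,I^j .\tag{26}$$

In every representation, the spectrum of $S^i\mathcal V^i$ is therefore that of a matrix linear in $N$, restricted to the solutions of (6). The norm matrix is not required.

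Consider again $[N-2,1,1]$ with three flavors. Its only repeated multiplets have $m=1$ and $|S-I|=\frac12$, where both $K=\frac12$ and $K=\frac32$ are allowed. Write $\mathbf K=\boldsymbol\ell+\mathbf s$, with $\boldsymbol\ell$ acting on the triplet $\pi_r$ and $\mathbf s$ on the strange quark. Equation (24) gives $M^j_{\alpha3}F_{3\alpha}=\ell^j(\frac12-\boldsymbol\ell\cdot\mathbf s)$. Hence

$$O^j=\ell^j\big(\tfrac N2+2+\mathbf R\cdot\boldsymbol\ell\big)+s^j-(N+1)I^j,$$

$$S^i\mathcal V^i=(N+1)S(S+1)+N\,\mathbf R\cdot\mathbf s+\big(\tfrac N2-1\big)\mathbf R\cdot\boldsymbol\ell-(\mathbf R\cdot\boldsymbol\ell)^2 .$$

Take $I=S+\frac12$. Then $\mathbf R\cdot\boldsymbol\ell$ has eigenvalues $S$ and $-1$, and $\mathbf R\cdot\mathbf s$ has eigenvalues $\frac S2$ and $-\frac{S+1}2$. The squared overlap of the two upper eigenvectors is the recoupling probability $1/[(S+1)(2S+1)]$. Diagonalizing the $2\times2$ matrix gives

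$$S^i\mathcal V^i=\big(N+\tfrac12\big)S(S+1)+\tfrac14N(S-2)\pm\tfrac14\sqrt{S^2(N+2S+2)^2+4N(N-2S)} .\tag{27}$$

For $I=S-\frac12$ one replaces $S$ by $-S-1$.

The square root is nonzero whenever the multiplet occurs twice. Thus $O_6$ separates all repeated multiplets of $[N-2,1,1]$ and supplies an orthogonal basis for the whole representation. On the $^28$ and the $^41$ of this representation $O_6$ vanishes for every $N$, as the diagonal entries with $\rho=1$ in Tables I and II show.

## VI. Conclusions

Equations (6), (16), (18), (20) and (21) give the matrix elements of the spin-flavor generators for any Young diagram and any numbers of colors and flavors. The diagrams $[N_c]$ and $[N_c-1,1]$ are the cases in which the intrinsic space has no quark, or one quark, outside the hedgehog. The tables and Eq. (27) extend the explicit results to the 20-plet.

For a given diagram some finite linear algebra remains. One must reduce $W$ under SU(2)$_K$ × U(N_f−2), and solve (6) when $\lambda_2<N_c-f_1$. If a multiplet is repeated and an orthonormal basis is wanted, one must also take the square root of $\mathcal K$. The multiplicity spaces have dimension at most $\dim W$. For fixed lower rows of the diagram, they therefore stay bounded as N_c, the spin and the isospin grow.
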